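# When valid synthetic data must be real data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when synthetic microdata can support valid inference without reproducing the confidential records. Suppose that $n$ records on $p$ binary variables are replaced by synthetic records giving asymptotically unbiased estimates of all $r$-way tables, $r\ge3$, with efficiency $U$ relative to the real data. If the variables are independent and $n=o(p^{r-1})$ then, whatever the method of synthesis, almost every synthetic record agrees with a real record on almost every variable (possibly with all values reversed, when $r$ is even). At least a proportion $U$ of the real records is reproduced in this way. A random subsample attains this bound, so synthesis cannot improve on subsampling. The threshold is sharp: when $n/p^{r-1}\to\infty$, full efficiency is possible while reproducing a vanishing proportion of the records. The same threshold governs partial reproduction in every population whose variables contain some independent noise. We also give bounds for arbitrary releases and combining rules.

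## 1 Introduction and background

### 1.1 Synthetic data as a substitute for confidential records

An agency that cannot release its records may release simulated ones instead [1, 2]. The proposal rests on two hopes: that analysts of the simulated records will reach valid conclusions, and that these records belong to nobody.

Raab, Nowok and Dibben [3] gave a simple account of the first. When the synthesis model is correct, $M$ synthetic files of $k$ records give asymptotically unbiased estimates. Their variance estimator $T_s$ corresponds to a variance $1+n/(kM)$ times that from the $n$ real records. They regarded a correct model as unlikely, and favoured flexible methods that can retain interactions nobody has specified. They also noted that they lacked a measure of risk with which to place such methods on a risk–utility (R–U) map [4].

This leaves open whether any method can meet both hopes. We answer the question for multiway tables, the basic analyses of census and survey data. Below a sharp threshold in the sample size, a method that is valid for these tables must put the real records into the synthetic file.

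### 1.2 Application to linked administrative data

Linking censuses to health and other registers adds variables without adding people. The synthesiser does not know which interactions will be studied, and so would like to preserve them all up to some order $r$. There are about $\binom pr$ of these, whereas the real data consist of $np$ bits. We show that the ratio of these two numbers decides whether records must be reproduced. We therefore let $p$ grow with $n$.

### 1.3 Review of earlier work on accuracy and disclosure

Dinur and Nissim [5] showed that answering many queries with errors smaller than the sampling error reveals a secret attribute. The work closest to ours is that of Kasiviswanathan, Rudelson, Smith and Ullman [6], who proved this for $r$-way tables. The quantity $p^{r-1}$ already appears in their bound. Their intruder knows every other variable for every person, and their attack needs errors below the sampling error. Synthetic data ordinarily have larger errors than this.

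Tracing attacks [7, 8, 9] tolerate larger errors. They decide whether a record that the intruder already holds was in the sample, and do not produce the record.

Ullman and Vadhan [10] showed, assuming one-way functions, that polynomial-time synthesisers preserving two-way tables must disclose records of certain cryptographically constructed data sets. Brown et al. [11] proved that some prediction problems require memorisation. Dick et al. [12] found empirically that synthetic files fitted to census tables contain many real records. Kulynych et al. [13] give a recent review of the implications of such attacks for synthetic data.

Our main lower bounds need no side information and no computational assumption. They allow errors of any fixed multiple of the sampling error, and the disclosed records can be read directly from the file. To our knowledge, neither this necessity of copying nor the exact R–U frontier has been established before.

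Several ingredients are familiar. Lemma 1 is the Cramér–Rao identity, used as in tracing arguments [7, 8, 9]. Separating a few large inner products from many small ones is standard for random matrices and tensors [14, 15]. Lemma 4 adapts the decoupling proof of [16, Theorem 5.62].

### 1.4 Structure of this paper

Section 2 gives the assumptions and the results for synthetic files, first for independent and then for dependent variables. It then shows that the threshold is sharp. Section 3 draws practical conclusions, Section 4 treats arbitrary releases, and Section 5 gives a numerical illustration. Section 6 lists what remains open. Three lemmas are proved in the Appendix.

## 2 Disclosure from valid synthetic data

### 2.1 Notation and assumptions

The real records $X_1,\dots,X_n\in\{-1,1\}^p$ are independent draws from a population $P$. Limits are taken as $p,n\to\infty$, with $r\ge3$, $\eta\in(0,1/2]$ and $U\in(0,1]$ fixed. The population may change with $p$. The letters $C$ and $c$ denote positive constants that do not depend on $p$ or $n$.

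A *synthesiser* is any randomised rule that turns the real records into synthetic ones, in any number. It may even depend on $P$. Let $Q$ be the empirical distribution of the synthetic records, pooled over files, and let $Y$ be a random draw from $Q$. The analyst estimates a population mean $Pf$ by the synthetic mean $Qf$.

Let $\mathcal F_r$ be the set of functions with values in $[-1,1]$ that depend on at most $r$ variables. These include the cell indicators of all $r$-way tables. We make the following assumptions.

1. **Population.** There is a latent variable $Z$ given which the $p$ variables are independent, each taking either value with probability at least $\eta$.
2. **Bias.** We have $\sqrt n\,|E_{P'}(Qf)-P'f|\to0$, uniformly over $f\in\mathcal F_r$ and over populations $P'$ with $|P'(x)/P(x)-1|\le n^{-1/2}$ for all $x$.
3. **Variance.** Uniformly over $f\in\mathcal F_r$,
$$E_P(Qf-Pf)^2\le \{\operatorname{var}_P(f)/U+o(1)\}/n .$$

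Assumption 1 holds for any distribution whatever, once each value is misrecorded independently with probability $\eta$. When $Z$ is constant we speak of *the independent case*.

A synthesiser satisfying assumptions 2 and 3 is called *valid with efficiency $U$*. Assumption 2 concerns only populations too close to $P$ to be reliably distinguished from it. Assumption 3 with $U=\{1+n/(kM)\}^{-1}$ is the variance that $T_s$ estimates.

A record $y$ is an *$\varepsilon$-copy* of $x$ if they differ in at most $\varepsilon p$ variables. It is a *reversed $\varepsilon$-copy* if $-y$ is an $\varepsilon$-copy of $x$.

We also need a measure of partial reproduction. Let $\mu_j$ and $\sigma_j^2$ be the mean and variance of variable $j$, and let $m_{ij}=E(X_{ij}\mid Z_i)$. Put
$$
\psi_j(y)=\frac{y_j-\mu_j}{\sigma_j},\qquad
\gamma_{ij}=\frac{\sigma_j(X_{ij}-m_{ij})}{1-m_{ij}^2},\qquad
u_i(y)=\frac1p\sum_{j=1}^p\psi_j(y)\gamma_{ij}.
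$$
Given the $Z_i$, the $\gamma_{ij}$ are independent and bounded, with mean zero and variance at most $\Gamma=1/\{4\eta(1-\eta)\}$. Also $E\{\psi_j(X_i)\gamma_{ij}\mid Z_i\}=1$.

Thus $u_i(y)$ measures how much of the individual variation in record $i$ is present in $y$. It is close to 1 for $y=X_i$, and of order $p^{-1/2}$ for a fresh draw from the population. In the independent case $\gamma_{ij}=\psi_j(X_i)$, and we take $\Gamma=1$.

A variable in which $y$ and $X_i$ differ contributes $2/(1+X_{ij}m_{ij})\ge1$ to $p\{u_i(X_i)-u_i(y)\}$. Hence
$$
\#\{j:y_j\ne X_{ij}\}\le p\,\{u_i(X_i)-u_i(y)\}. \tag{1}
$$

### 2.2 Consequences of validity

Fix an order $s$ with $2\le s\le r$, and let $K=\binom ps$. For each set $S$ of $s$ variables define
$$
f_S=\prod_{j\in S}\psi_j,\qquad g_{iS}=\prod_{j\in S}\gamma_{ij},\qquad W_S=Qf_S-Pf_S .
$$
Given $Z_i$, the $g_{iS}$ have mean zero and are mutually orthogonal, with variance at most $\Gamma^s$. Moreover $E\{f_S(X_i)g_{iS}\}=1$.

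Let $B=\max_S\operatorname{var}_P(f_S)$. This is bounded, and equals 1 in the independent case. Each $f_S$ is a bounded multiple of a member of $\mathcal F_r$, so assumption 3 gives
$$
E\Big(K^{-1}\sum_SW_S^2\Big)\le\{B/U+o(1)\}/n. \tag{2}
$$

We measure the contribution of real record $i$ to the synthetic tables by
$$
c_i=K^{-1}\sum_SW_Sg_{iS}=\int\kappa_i\,d(Q-P),\qquad\text{where }\ \kappa_i(y)=K^{-1}\sum_Sf_S(y)g_{iS}.
$$
The argument has three steps. These contributions sum to one (Lemma 1). They can come only from synthetic records resembling the real ones (Lemma 3). They must be spread over many real records (Lemma 4).

**Lemma 1.** *For a valid synthesiser, $E(W_S\sum_ig_{iS})\to1$ uniformly in $S$. Hence $E\sum_ic_i\to1$.*

*Proof.* Let $\theta=t/\sqrt n$ with $t>0$ small, and multiply the joint law of each $(Z_i,X_i)$ by $1+\theta g_{iS}$. The resulting population $P'$ is covered by assumption 2, and $P'f_S-Pf_S=\theta$. So for some $\beta\to0$, not depending on $S$ or $t$,
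$$|E_{P'}W_S-E_PW_S-\theta|\le\beta/\sqrt n .$$
The likelihood ratio for the whole sample is
$$\prod_i(1+\theta g_{iS})=1+\theta\sum_ig_{iS}+\Delta .$$
With $v=Eg_{iS}^2$, orthogonality gives $E\Delta^2=(1+\theta^2v)^n-1-n\theta^2v\le Ct^4$. By assumption 3 and the Cauchy–Schwarz inequality, $|E(W_S\Delta)|\le Ct^2/\sqrt n$. Dividing by $\theta$,
$$\Big|E\Big(W_S\sum_ig_{iS}\Big)-1\Big|\le \beta/t+Ct .$$
Take $t=\sqrt\beta+1/p$. ∎

The function $\kappa_i$ is close to $u_i^s$. To see this, let $w_1,\dots,w_p$ be bounded numbers with mean $u$, and let $\kappa=K^{-1}\sum_S\prod_{j\in S}w_j$. Newton's identities write $s!K\kappa$ as $(pu)^s$ plus a bounded number of other terms. Each of these is a constant times $(pu)^a$, with $a\le s-2$, times at most $(s-a)/2$ power sums of size $O(p)$. Since $s!K=p^s\{1+O(1/p)\}$,
$$
|\kappa-u^s|\le \frac Cp\big(|u|+p^{-1/2}\big)^{s-2}. \tag{3}
$$

Put $\tau=p^{-1/2}\log p$ and $N(y)=p^{-1}\sum_j\psi_j(y)^2$, which is at most $1/\eta$. For a given $y$, let $\sum^*$ denote summation over those $i$ with $|u_i(y)|>\tau$.

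**Lemma 2.** *Suppose that $n\le p^r$. There is an event $G$, of probability at least $1-e^{-c\log^2p}$, on which:*

(a) *$\sum^*u_i(y)^2\le\{\Gamma+o(1)\}N(y)$, uniformly over all $y$;*

(b) *$|u_i(X_i)-1|\le\tau$ for all $i$;*

(c) *any two real records differ in at least $\eta p/2$ variables.*

For each $s\ge2$, the sum $\sum^*|u_i(y)|^s$ is therefore at most $C$ on $G$, and it is always at most $Cn$. Discarding any event of probability $o(1)$ thus changes its expectation by $o(1)$. We use this below without further comment.

**Lemma 3.** *Let $s\ge3$ and $n=o(p^{s-1})$. Let $Q$ be any random distribution, possibly depending on the data, with $E(K^{-1}\sum_SW_S^2)=O(1/n)$. Then*
$$E\sum_i|c_i-\ell_i|\to0,\qquad\text{where }\ \ell_i=\int u_i^s\,1(|u_i|>\tau)\,dQ .$$

**Lemma 4.** *Suppose that $n(\log p)^{2s+1}=o(p^s)$, and let $(W_S)$ be any random vector satisfying (2). For every random set $D$ of real records,*
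$$E\sum_{i\in D}c_i\le\left(\frac{\Gamma^sB}{U}\cdot\frac{E|D|}{n}\right)^{1/2}+o(1).$$

Now take a valid synthesiser, with $3\le s\le r$ and $n=o(p^{s-1})$. Lemmas 1 and 3 give
$$
E\,{\sum}^*u_i(Y)^s\to1. \tag{4}
$$
Adding Lemma 4 shows that, for any fixed $b\in[0,1)$,
$$
E\sum_{i\notin D}|\ell_i|\le b+o(1)\quad\text{implies}\quad \frac{E|D|}{n}\ge\frac{(1-b)^2\,U}{\Gamma^sB}-o(1). \tag{5}
$$

### 2.3 Independent variables

**Theorem 1.** *Consider the independent case with $n=o(p^{r-1})$, and any synthesiser that is valid with efficiency $U$. Fix $\varepsilon>0$. If $r$ is even, count reversed $\varepsilon$-copies as $\varepsilon$-copies. Then:*

(a) *the proportion of synthetic records that are $\varepsilon$-copies of real records tends to 1 in probability;*

(b) *the expected proportion $R$ of real records with an $\varepsilon$-copy among the synthetic records satisfies*
$$R\ge U-o(1).$$

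*Proof.* The function $(N-1)^2$ is an average of bounded functions of at most two variables, and its population mean is $O(1/p)$. By assumption 2, $E\{N(Y)-1\}^2\to0$. We may therefore work on an event of probability $1-o(1)$ on which $G$ holds and $N(Y)=1+o(1)$.

Here $N(X_i)=u_i(X_i)=1+o(1)$. The Cauchy–Schwarz inequality and Lemma 2(a) give
$$\max_i|u_i(Y)|\le1+o(1),\qquad {\sum}^*u_i(Y)^2\le1+o(1).$$

We may assume $\varepsilon<1$. Put $\delta=\eta\varepsilon$. Call $i$ *matched* if $u_i(Y)\ge1-\delta$, or if $r$ is even and $u_i(Y)\le-1+\delta$. Split $\sum^*u_i(Y)^2$ into its matched part $A_1$ and its unmatched part $A_0$.

An unmatched $i$ has $u_i(Y)^r\le(1-\delta)u_i(Y)^2$. So (4), with $s=r$, yields
$$1-o(1)\le EA_1+(1-\delta)EA_0\le1-\delta EA_0+o(1).$$
Thus $EA_0\to0$ and $EA_1\to1$. Since $A_1\le1+o(1)$, and $A_1=0$ when there is no match, a match exists with probability tending to 1.

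If $u_i(Y)\ge1-\delta$, then
$$\sum_j\{\psi_j(Y)-\psi_j(X_i)\}^2\le\{2\delta+o(1)\}p .$$
Each variable in which the two records differ contributes at least 4, so $Y$ is an $\varepsilon$-copy of $X_i$. If $u_i(Y)\le-1+\delta$, the same bound holds for $\sum_j\{\psi_j(Y)+\psi_j(X_i)\}^2$. Each variable in which they agree contributes at least $4\eta$, so $Y$ is a reversed $\varepsilon$-copy. This proves (a).

Let $D$ be the set of real records with an $\varepsilon$-copy among the synthetic records. A record outside $D$ is unmatched, so
$$E\sum_{i\notin D}|\ell_i|\le C\,EA_0+o(1)\to0 .$$
Now (b) follows from (5) with $b=0$ and $\Gamma=B=1$. ∎

The bound is attained by releasing $\lceil Un\rceil$ of the real records, chosen at random. This rule is valid with efficiency $U$. The records left out are independent of the release, so for small $\varepsilon$ it has $R=U+o(1)$. Hence the lower boundary of the R–U map is exactly the line $R=U$.

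### 2.4 Dependent variables

The next result applies to each population satisfying assumption 1, however strong its dependence.

**Theorem 2.** *There are constants $a,c_0>0$, depending only on $r$ and $\eta$, such that the following hold for every synthesiser that is valid with efficiency $U$.*

(a) *If $n=o(p^{r-1})$, the expected proportion of real records $i$ for which some synthetic record $y$ has $|u_i(y)|\ge a$ is at least $c_0U-o(1)$.*

(b) *Suppose that $n=o(p^{s-1})$ for some even $s$ with $2\le s<r$, and fix $\varepsilon>0$. The proportion of synthetic records that are $\varepsilon$-copies of real records tends to 1 in probability. The expected proportion of real records with an $\varepsilon$-copy is at least $c_0U-o(1)$. Reversed copies are not counted here.*

*Proof.* (a) On $G$ we have $\sum^*u_i(y)^2\le2\Gamma/\eta$ for all $y$. Choose $a$ with $a^{r-2}=\eta/(4\Gamma)$, and let $D$ be the set of records in the statement. At order $r$, on $G$,
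$$\sum_{i\notin D}|\ell_i|\le a^{r-2}\cdot2\Gamma/\eta=1/2 .$$
Apply (5) with $b=1/2$.

(b) We first claim that $E\sum^*u_i(Y)^s\le1+o(1)$. For $s\ge4$ this is (4). For $s=2$, inequality (3) gives
$$\sum_iu_i(Y)^2\le\sum_i\kappa_i(Y)+Cn/p .$$
Since $E\int\kappa_i\,dP=0$, we have $E\sum_i\kappa_i(Y)=E\sum_ic_i\to1$, which proves the claim.

Combining the claim with (4) at order $s+1$,
$$E\,{\sum}^*u_i(Y)^s\{1+\tau-u_i(Y)\}\le o(1).$$
On $G$ every term is non-negative, by (1), Lemma 2(b) and the evenness of $s$.

Fix $0<\delta<\min(\varepsilon,\eta/4)$. It follows that the indices with $u_i(Y)<1-\delta$ contribute $o(1)$ to $E\sum^*u_i(Y)^s$. They therefore contribute $o(1)$ to $E\sum^*|u_i(Y)|^{s+1}$. By (4), the remaining indices contribute $1-o(1)$ to $E\sum^*u_i(Y)^{s+1}$.

On $G$, inequality (1) shows that an index with $u_i(Y)\ge1-\delta$ has $X_i$ within $(\delta+\tau)p$ variables of $Y$. By Lemma 2(c) there is at most one such index, and its term is at most $(1+\tau)^{s+1}$. So such an index exists with probability tending to 1, and $Y$ is then an $\varepsilon$-copy of that record. The bound on the number of real records follows from (5) at order $s+1$, with $b=0$. ∎

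### 2.5 Synthesis without copying for larger samples

The exponent $r-1$ in Theorem 1 and Theorem 2(a) cannot be increased.

**Theorem 3.** *Suppose that $n/p^{r-1}\to\infty$ and $\log n=o(p)$. There is a synthesiser, producing one file of $n$ records, that is valid with efficiency 1 for every population.*

*Under assumption 1 it also has the following property. Fix $a>0$, and let an intruder who knows the file, $P$ and all the $Z_i$ form a list of at most $L=e^{o(p)}$ records. The expected proportion of real records $i$ for which some listed $y$ has $|u_i(y)|\ge a$ tends to zero.*

*Proof.* Choose $\delta\to0$ so slowly that $p^r\log(1/\delta)=o(np)$. For each non-empty set $S$ of at most $r$ variables, compute
$$T_S=\Big\lfloor \frac1{\delta\sqrt n}\sum_i\prod_{j\in S}X_{ij}\Big\rfloor .$$
Release the first file of $n$ records, in lexicographic order, that has the same vector $T=(T_S)$. Such a file exists, because the real file qualifies.

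Each $f\in\mathcal F_r$ is a combination of at most $2^r$ products of variables, with coefficients bounded by 1. Its real and synthetic means therefore differ by at most $2^r\delta/\sqrt n$. This gives validity with efficiency 1.

Each $T_S$ is an integer with standard deviation at most $1+1/\delta$, so its entropy is at most $\log(C/\delta)$. Hence the entropy of $T$ is $H(T)=o(np)$. The real records are independent given $\mathbf Z=(Z_1,\dots,Z_n)$, so the conditional mutual informations satisfy
$$\sum_iI(X_i;T\mid\mathbf Z)\le H(T)=o(np).$$

Condition on any randomisation used by the intruder. Let $E_i$ be the event that some listed $y$ has $|u_i(y)|\ge a$. If $X_i$ were independent of $T$ given $\mathbf Z$, Hoeffding's inequality would bound its probability by $2Le^{-ca^2p}$. The data-processing inequality, applied to the indicator of $E_i$, therefore gives
$$\Pr(E_i)\le\frac{I(X_i;T\mid\mathbf Z)+\log2}{ca^2p-\log(2L)} .$$
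The average of this bound over $i$ tends to zero. ∎

The list may be the synthetic file itself. We have $u_i(\pm X_i)\to\pm1$ in probability, and changing $\varepsilon p$ variables moves $u_i$ by at most $C\varepsilon$. So for small $\varepsilon$, a vanishing proportion of the real records have an $\varepsilon$-copy, reversed or not.

### 2.6 Summary and recommendations

Validity for all $r$-way tables forces reproduction of real records when $n/p^{r-1}\to0$, and does not force it when $n/p^{r-1}\to\infty$. An agency in the first situation should not promise both unbiased tables and records that belong to nobody. It can release fewer variables together, restrict the tables for which validity is claimed, or run final analyses on the real data. The bespoke extracts and final validation runs described in [3] follow the first and third of these routes.

## 3 Practical aspects

The results make no reference to the method of synthesis. They cover parametric models, classification trees, neural generators and post-processing of their output. Below the threshold, a method that avoids reproducing records must be biased, or have unbounded relative variance, for some table.

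Changing the number or size of the files does not avoid the problem. It changes $U$, and in the independent case the minimum risk changes by the same amount. Sampling parameters from a posterior distribution likewise lowers the bound only by lowering efficiency.

Filters do not avoid it either. Deleting exact replicates of unique records, as in [3], leaves near-copies in place. Deleting all $\varepsilon$-copies, and their reversals, makes validity impossible under the conditions of Theorem 1.

The restriction to binary variables is mild. Continuous or many-valued variables can each be collapsed into two classes. The finer detail then acts as extra randomisation in the synthesiser, and the lower bounds apply to the collapsed records whenever these satisfy assumption 1.

## 4 Utility and disclosure risk for other releases

An agency might publish negative weights, noisy tables or a combining rule that corrects for the synthesis. We now allow any release and any estimates $\hat q(f)$ computed from it. The release is called valid with efficiency $U$ if assumptions 2 and 3 hold with $\hat q(f)$ in place of $Qf$. The proof of Lemma 1 applies unchanged.

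**Theorem 4.** *Consider the independent case, a release that is valid with efficiency $U$, and an intruder who knows $P$.*

(a) *If $n=o(p^{r-1})$, the intruder can form records $X'_1,\dots,X'_n$ with*
$$E\Big\{\frac1n\sum_i\max_h|u_i(X'_h)|^{r-2}\Big\}\ge U-o(1).$$

(b) *If $n(\log p)^{2r+1}=o(p^r)$, the intruder has a test that flags a fresh population record with probability $o(1)$, and flags an expected proportion at least $U-o(1)$ of the real records.*

*Proof.* Take $s=r$, and note that $Pf_S=0$ and $g_{iS}=f_S(X_i)$. Write $\hat q_S$ for the estimate of $Pf_S$, and $\bar f_S$ for the mean of $f_S$ over the real records.

(a) Draw $(X'_h)$ from the conditional law of the real data given the release, and let $Q$ be its empirical distribution. Marginally $(X'_h)$ is a sample from $P$, so $W_S=Qf_S$ has $EW_S^2=1/n$. By conditional independence, the Cauchy–Schwarz inequality and Lemma 1 for $\hat q_S$,
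$$
E\Big(W_S\sum_ig_{iS}\Big)=nE\big\{E(\bar f_S\mid\text{release})^2\big\}\ge\frac{n\{E(\hat q_S\bar f_S)\}^2}{E\hat q_S^2}\ge U-o(1).
$$
Lemma 3 gives $E\sum^*u_i(Y)^r\ge U-o(1)$. Lemma 2(b), applied to $(X'_h)$, shows that $N(Y)\le1+\tau$ with probability tending to 1. By Lemma 2(a),
$$E\max_i|u_i(Y)|^{r-2}\ge U-o(1).$$
The two samples are exchangeable, and $u_i(X'_h)$ is symmetric in $X_i$ and $X'_h$. Interchanging the samples proves (a).

(b) Now take $W_S=\hat q_S$. Flag $x$ if $K^{-1}\sum_SW_Sf_S(x)>\delta/n$, where $\delta\to0$ and $n/(K\delta^2)\to0$. For a fresh record this statistic has second moment $O\{1/(nK)\}$, so it is flagged with probability $o(1)$.

For real record $i$ the statistic is $c_i$. If $D$ is the set of flagged real records, Lemmas 1 and 4 give
$$1-o(1)\le\delta+E\sum_{i\in D}c_i\le\{E|D|/(Un)\}^{1/2}+o(1).$$
Rearranging proves (b). ∎

Part (b) is a tracing result of the kind in [7, 8], here with an exact constant, which subsampling attains.

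Beyond its range a known construction gives full protection [17]. Add Gaussian noise of standard deviation $Cp^{r/2}/n$ to the means of all products of at most $r$ variables. Then release the file of $n$ records whose means are nearest to the result in the maximum norm. This is $(\epsilon,\delta)$-differentially private for any fixed positive parameters, if $C$ is large enough. Its error is at most twice the largest noise term, so it is valid with efficiency 1 when $n/(p^r\log p)\to\infty$.

Table 1 collects these results for the independent case, with $\log n=o(p)$.

**Table 1.** Smallest achievable risk for synthetic data that are valid for $r$-way tables with efficiency $U$. Logarithmic factors are omitted at the boundary $p^r$.

| Sample size | Proportion of real records copied | Proportion whose membership is detectable |
|---|---|---|
| $n\ll p^{r-1}$ | $U$ | $U$ |
| $p^{r-1}\ll n\ll p^r$ | 0 | $U$ |
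| $n\gg p^r$ | 0 | 0 |

## 5 Example

Consider one synthetic file of the same size as the real one. If the variance estimated by $T_s$ is correct for all $r$-way tables, then $U=1/2$. Under the conditions of Theorem 1, the file consists almost entirely of near-copies and reproduces at least half of the real people. With posterior sampling the variance factor in [3] is 3, and the bound is one third.

To indicate the scale, take $n=186{,}000$, roughly the size of the Scottish extract in [3]. Table 2 gives the smallest number of binary variables at which $\binom pr$ reaches $n$ and $np$.

**Table 2.** Numbers of variables at the two boundaries when $n=186{,}000$.

| $r$ | $\binom pr\ge n$ (membership) | $\binom pr\ge np$ (copying) |
|---|---|---|
| 3 | 105 | 1058 |
| 4 | 48 | 167 |
| 5 | 32 | 72 |

The theorems are asymptotic, so these figures indicate orders of magnitude and are not finite-sample guarantees. The ten-variable extract in [3] is well below both boundaries. A file linking several censuses to detailed health records could be beyond them.

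## 6 Summary and future directions

For multiway tables there is a sharp threshold below which valid synthetic data must reproduce real records. With independent variables the R–U frontier is then exactly that of a random subsample.

Several questions remain open.

- For dependent variables we obtain partial reproduction at the sharp threshold, but near-exact copies only when $n$ is smaller by one or two powers of $p$. We do not know whether this gap is necessary.
- Validity has been defined through bias and variance. Theorem 1 has not been proved under a condition on interval coverage alone.
- The synthesiser of Theorem 3 uses exhaustive search. It would be useful to know for which populations a practical sequential method avoids copying down to the same threshold.

## A Appendix

We use the inequalities of Hoeffding and Bernstein, symmetrisation, and the following three standard facts.

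(F1) If the $\epsilon_i$ are independent random signs and $\mathcal T\subset\mathbb R^n$ is bounded, then $E\sup_{t\in\mathcal T}\sum_i\epsilon_i|t_i|\le E\sup_{t\in\mathcal T}\sum_i\epsilon_it_i$ [18, Chapter 11].

(F2) Suppose each of $J\ge2$ variables is a sum of independent centred terms bounded by $b$, with total variance at most $v$. Their maximum has expectation at most $C(\sqrt{v\log J}+b\log J)$ [18, Chapter 2].

(F3) For independent random vectors $b_i$ of dimension at most $n$, and the operator norm [19],
$$E\Big\|\sum_ib_ib_i^{\mathsf T}\Big\|\le C\Big\|\sum_iEb_ib_i^{\mathsf T}\Big\|+C\log(2n)\,E\max_i\|b_i\|^2 .$$

### A.1 Proof of Lemma 2

Condition on the $Z_i$. Then $u_i(X_i)$ is an average of $p$ independent bounded variables with mean 1. Two records differ in each variable independently, with probability at least $\eta$. Parts (b) and (c) follow from Hoeffding's inequality and a union bound.

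For (a), put $m=\lceil p(\log p)^{-3/2}\rceil$. Take a set $I$ of at most $m$ records and a unit vector $x\in\mathbb R^I$. The quantity $\sum_j(\sum_{i\in I}x_i\gamma_{ij})^2$ is a sum of $p$ independent variables, each with mean at most $\Gamma$ and bounded subexponential norm. By Bernstein's inequality it exceeds $p\{\Gamma+(\log p)^{-1/8}\}$ with probability at most $\exp\{-cp(\log p)^{-1/4}\}$.

Apply this to every $I$ and to every point of a $(\log p)^{-1}$-net of its unit sphere. The number of cases is $\exp\{O(m\log p)\}=\exp\{O(p(\log p)^{-1/2})\}$. So, with the required probability, every matrix $(\gamma_{ij})_{i\in I,\,j\le p}$ has squared operator norm at most $\{\Gamma+o(1)\}p$. Hence
$$\sum_{i\in I}u_i(y)^2\le\{\Gamma+o(1)\}N(y)\qquad\text{for all $y$ and all $|I|\le m$}.$$
The right side is bounded, while $m\tau^2\to\infty$. Thus fewer than $m$ records have $|u_i(y)|>\tau$, and we may take $I$ to be the set of these records. ∎

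### A.2 Proof of Lemma 3

Write $\kappa_i=\kappa_i^0+\kappa_i^1$, where $\kappa_i^1=\kappa_i1(|u_i|>\tau)$. By (3),
$$
|\kappa_i^0|\le C\tau^s,\qquad \big|\kappa_i^1-u_i^s1(|u_i|>\tau)\big|\le\frac{C|u_i|^s\,1(|u_i|>\tau)}{\log^2p}. \tag{6}
$$
For each fixed $y$, orthogonality and Hoeffding's inequality give
$$
E\kappa_i(y)^2\le C/K,\qquad E|\kappa_i^1(y)|\le Ce^{-c\log^2p}. \tag{7}
$$

For a probability distribution $\nu$ on $\{-1,1\}^p$, put $F_i(\nu)=\int\kappa_i^0\,d(\nu-P)$. Then
$$c_i-\ell_i=F_i(Q)+\Big(\int\kappa_i^1\,dQ-\ell_i\Big)-\int\kappa_i^1\,dP .$$
Take absolute values and sum over $i$. The middle term has expectation $o(1)$, by (6) and Lemma 2(a). So does the last, by (7). It remains to show that $E\sum_i|F_i(Q)|\to0$.

For non-random $\nu$ the $F_i(\nu)$ are independent and identically distributed. Let $\phi(\nu)=E|F_1(\nu)|$. Symmetrisation and (F1) give
$$
E\sup_\nu\Big\{\sum_i|F_i(\nu)|-n\phi(\nu)\Big\}\le2E\sup_\nu\sum_i\epsilon_iF_i(\nu)=2E\max_y\sum_i\epsilon_i\kappa_i^0(y).
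$$
The equality holds because the expression is affine in $\nu$, and the term involving $P$ has mean zero. There are $2^p$ values of $y$. By (F2), (6) and (7), the right side is at most
$$C\big(\sqrt{np/K}+p\tau^s\big).$$
This tends to zero, because $n=o(p^{s-1})$ and $s\ge3$.

Finally, orthogonality of the $g_{1S}$ and (7) give, for every $\nu$,
$$\phi(\nu)\le\frac CK\Big\{\sum_S(\nu f_S-Pf_S)^2\Big\}^{1/2}+Ce^{-c\log^2p}.$$
Substituting $\nu=Q$ and using the hypothesis on $W$, we obtain $nE\phi(Q)\le C\sqrt{n/K}+o(1)\to0$. ∎

### A.3 Proof of Lemma 4

Let $A$ be the $n\times K$ matrix with independent rows $a_i=K^{-1/2}(g_{iS})_S$. We first show that
$$
E(\|A\|^2-\Gamma^s)_+\to0. \tag{8}
$$

By Maclaurin's inequality, $\|a_i\|^2\le(p^{-1}\sum_j\gamma_{ij}^2)^s$. So the diagonal entries of $AA^{\mathsf T}$ are bounded. By Hoeffding's inequality they are all at most $(\Gamma+\tau)^s$ with probability $1-o(1)$.

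Let $O$ be the off-diagonal part of $AA^{\mathsf T}$. Apply (3) and Hoeffding's inequality to $w_j=\gamma_{ij}\gamma_{hj}$, and take a union bound over pairs. This gives
$$E\max_{i\ne h}\langle a_i,a_h\rangle^2\le C\tau^{2s}.$$

Put each record in a set $I$ independently with probability $1/2$. Let $A_I$ and $A_{I^c}$ be the corresponding blocks of rows. Averaging over $I$ shows that $\|O\|\le4E_I\|A_IA_{I^c}^{\mathsf T}\|$.

Given $I$ and $A_{I^c}$, the vectors $b_i=A_{I^c}a_i$, $i\in I$, are independent. Since $Ea_ia_i^{\mathsf T}$ is diagonal with entries at most $\Gamma^s/K$, (F3) yields
$$(E\|O\|)^2\le C(n/K)\,E\|A\|^2+Cn\tau^{2s}\log p .$$
Both $n/K$ and $n\tau^{2s}\log p$ tend to zero, and $E\|A\|^2\le C+E\|O\|$. Hence $E\|O\|\to0$, which proves (8).

The vector $(c_i)$ equals $K^{-1/2}AW$. Two applications of the Cauchy–Schwarz inequality give
$$
E\sum_{i\in D}c_i\le E\big(|D|^{1/2}\,\|A\|\,K^{-1/2}\|W\|\big)\le\big\{E(|D|\,\|A\|^2)\big\}^{1/2}\big\{E(K^{-1}\|W\|^2)\big\}^{1/2}.
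$$
By (8), $E(|D|\,\|A\|^2)\le\Gamma^sE|D|+o(n)$. The lemma follows from (2). ∎
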